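\documentclass[11pt,aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fr}[1]{\mathbf{e}^{#1}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Acausal G\"odel-type metrics in ghost-free non-local gravity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested that the absence of ghosts, or super-renormalizability, keeps closed timelike curves (CTCs) out of the G\"odel-type solutions of non-local gravity. We show that neither property does so. Our main result concerns the ghost-free models whose spin-2 form factor acts on the Weyl tensor. Every such model has infinitely many homogeneous vacuum solutions on $\mathbb{R}^4$ with a CTC through each point. This holds for every non-trivial form factor and every cosmological constant, with no tuning. The solutions are warped G\"odel-type metrics, on which the d'Alembertian has a complex eigenvalue. For the usual ST-homogeneous metrics we allow all three form factors. We prove that acausal dust solutions always exist, and we classify the vacuum solutions without cosmological constant. In a ghost-free theory all the rotating ones are acausal.
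\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) is not perturbatively renormalizable, and the curvature-squared terms that cure this bring a massive spin-2 ghost with them \cite{Stelle}. Non-local gravity avoids the ghost by placing entire functions of the d'Alembertian $\Box$ between the curvatures, chosen so that the propagator acquires no new pole \cite{Krasnikov,Kuzmin,Tomboulis,Modesto,BGKM}. For suitable functions the theory is also super-renormalizable. It is natural to ask whether such a theory removes the classical pathologies of GR as well. A basic test is provided by the closed timelike curves (CTCs) of the G\"odel universe \cite{Godel} and of the space-time (ST) homogeneous G\"odel-type metrics \cite{RT}. These metrics depend on two constants $\omega$ and $m^2$, and for $\omega\neq0$ they contain CTCs when $m^2<4\omega^2$.

The G\"odel metric is a solution when only the scalar curvature carries a form factor \cite{LMR}. The general quadratic action was examined by Nascimento, Petrov and Porf\'irio \cite{NPP}. They found the causal solutions $\omega=0$ and $m^2=4\omega^2$, argued that there are no others, and proposed a link between the absence of ghosts and chronology protection. Zhao and Modesto \cite{ZM} then wrote the field equations for these metrics in closed form. They concluded that super-renormalizability excludes the acausal ones, but they considered only metrics that also solve Einstein's equations and left the remaining case open. Most recently, Zhao, Modesto and Bambi \cite{ZMB} found acausal vacuum solutions with $m^2=0$. These require a form factor that takes a prescribed value at one of its critical points. As we explain in Sec.~\ref{sec:vac}, that value forces an extra spin-2 pole into the propagator.

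In this paper we obtain three results.
\begin{itemize}
\item Every theory in the class has acausal G\"odel-type dust solutions (Theorem~\ref{th:dust}). This disproves the uniqueness claim of \cite{NPP} and settles the case left open in \cite{ZM}.
\item We classify the rotating ST-homogeneous vacuum solutions without cosmological constant (Theorem~\ref{th:vac}). They do occur in ghost-free theories, where all of them are acausal, but they need tuning.
\item Our main result is that no tuning is needed once the metric is warped along the rotation axis. \emph{Every} ghost-free model in the Weyl basis has infinitely many homogeneous vacuum solutions with CTCs, for every cosmological constant (Theorem~\ref{th:main}). This includes the super-renormalizable model displayed in \cite{NPP}.
\end{itemize}
The only property of the form factor used in the last proof is the absence of ghosts itself. The graviton kinetic function has no zeros, and this forces its derivative to take the values that the field equations require.

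The paper is organized as follows. Section~\ref{sec:th} defines the theory. Section~\ref{sec:geo} describes the metrics and the action of $\Box$ on their curvature. Section~\ref{sec:sol} contains the three theorems, and Sec.~\ref{sec:con} our conclusions. The Appendix proves the lemma on entire functions behind the main result.

\section{The non-local gravity theory}
\label{sec:th}

We use the signature $(-+++)$ and the action
\begin{align}
S&=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,L+S_m,\nonumber\\
L&=R-2\Lambda+RF_1(\Box)R+R_{ab}F_2(\Box)R^{ab}+C_{abcd}F_3(\Box)C^{abcd}.
\label{action}
\end{align}
The form factors $F_i$ are entire functions, real on the real axis, and they absorb the non-locality scale. For $\Lambda=0$ the spin-2 and spin-0 parts of the flat-space propagator are those of GR divided, respectively, by \cite{Modesto,BGKM}
\begin{equation}
A(\Box)=1+\Box\,(F_2+2F_3),\qquad B(\Box)=1-2\Box\,(3F_1+F_2).
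\end{equation}
As usual, we call the theory \emph{ghost-free} if $A$ and $B$ have no complex zeros. Then $A=e^{h}$ with $h$ entire, real on the real axis, and $h(0)=0$. We shall use the abbreviations
\begin{equation}
a=F_1(0)+\tfrac13F_2(0)=-\tfrac16B'(0),\qquad
f(x)=\tfrac23\,[F_2(x)+2F_3(x)]=\frac{2\,[A(x)-1]}{3x}.
\end{equation}

The \emph{Weyl basis} is the choice
\begin{equation}
F_2=0,\qquad F_3(\Box)=\frac{e^{h(\Box)}-1}{2\Box}.
\label{weyl}
\end{equation}
Taking $F_1=-F_3/3$ then gives $B=A$. The standard examples are polynomials $h$, such as $h=-\Box/M^2$, and the functions of Kuz'min and Tomboulis \cite{Kuzmin,Tomboulis}, which make $A$ asymptotically polynomial and the theory super-renormalizable.

\subsection*{Field equations}

The field equations are $E_{ab}=\kappa^2T_{ab}$, where $E_{ab}=G_{ab}+\Lambda g_{ab}+\dots$ is obtained by varying the power series of the $F_i$ term by term \cite{BCKM}. We shall not need the explicit expression. We use only that each term satisfies $\nabla^aE_{ab}=0$ and
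\begin{equation}
\delta(\sqrt{-g}\,L)=\sqrt{-g}\,\big(-E^{ab}\delta g_{ab}+\nabla_a\Theta^a\big),
\label{var}
\end{equation}
where $\Theta^a$ is built covariantly from $g$ and $\delta g$ and is linear in $\delta g$ \cite{IW}. On the metrics below, the series for $E_{ab}$ reduces to the Taylor series of the $F_i$ and $F_i'$, so it converges.

\section{G\"odel-type metrics and their warped extension}
\label{sec:geo}

Consider the line element
\begin{equation}
ds^2=-e^{2\alpha(z)}[dt+H(r)d\theta]^2+e^{2\beta(z)}[dr^2+D^2(r)d\theta^2]+dz^2,
\qquad \frac{H'}{D}=2\omega,\quad \frac{D''}{D}=m^2 .
\label{gen}
\end{equation}
We are interested in two homogeneous cases.
\begin{itemize}
\item \textit{ST-homogeneous metrics}: $\alpha=\beta=0$. For $\omega\ne0$, some of the circles of constant $t,r,z$ are timelike exactly when $m^2<4\omega^2$ \cite{RT}. G\"odel's metric has $m^2=2\omega^2$.
\item \textit{Warped metrics}: $m^2=0$, $\alpha=2kz$ and $\beta=kz$, with $\omega k\neq0$. That is,
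\begin{equation}
ds^2=-e^{4kz}(dt+\omega r^2d\theta)^2+e^{2kz}(dr^2+r^2d\theta^2)+dz^2 .
\label{warped}
\end{equation}
\end{itemize}
The metric (\ref{warped}) is smooth on $\mathbb{R}^4$. It reduces to the Som--Raychaudhuri metric \cite{SR} at $k=0$ and to a Lifshitz metric \cite{KLM} at $\omega=0$. The Heisenberg group acts transitively on each slice of constant $z$, and the slices are permuted by the isometries
\[
(t,r,z)\mapsto(e^{-2k\lambda}t,\;e^{-k\lambda}r,\;z+\lambda).
\]
Hence (\ref{warped}) is homogeneous. The circles of constant $t,r,z$ are timelike for $|\omega|r>e^{-kz}$, so by homogeneity a CTC passes through every point.

\subsection{Curvature}

Take the coframe $\fr0=e^\alpha(dt+Hd\theta)$, $\fr1=e^\beta dr$, $\fr2=e^\beta Dd\theta$, $\fr3=dz$. Write $\hat\omega=\omega e^{\alpha-2\beta}$ and $\hat m^2=m^2e^{-2\beta}$, and let a dot denote $d/dz$. The connection forms of (\ref{gen}) are
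\begin{gather}
\vartheta^0{}_1=\hat\omega\fr2,\qquad \vartheta^0{}_2=-\hat\omega\fr1,\qquad \vartheta^1{}_2=\hat\omega\fr0-D'd\theta,\nonumber\\
\vartheta^0{}_3=\dot\alpha\fr0,\qquad \vartheta^1{}_3=\dot\beta\fr1,\qquad \vartheta^2{}_3=\dot\beta\fr2 .
\label{conn}
\end{gather}
They give $R_{1203}=-2\hat\omega(\dot\alpha-\dot\beta)$ and the sectional curvatures
\begin{align}
K_{12}&=3\hat\omega^2-\hat m^2-\dot\beta^2,& K_{01}=K_{02}&=-\hat\omega^2-\dot\alpha\dot\beta,\nonumber\\
K_{03}&=-\ddot\alpha-\dot\alpha^2,& K_{13}=K_{23}&=-\ddot\beta-\dot\beta^2 .
\end{align}
Therefore
\begin{equation}
R=2(\hat\omega^2-\hat m^2)-2\ddot\alpha-4\ddot\beta-2\dot\alpha^2-4\dot\alpha\dot\beta-6\dot\beta^2 .
\label{R}
\end{equation}

Introduce the self-dual two-forms $\Sigma_j=\frac12\epsilon_{jpq}\fr{p}\wedge\fr{q}-i\,\fr0\wedge\fr{j}$, with $j,p,q=1,2,3$. Under full contraction they satisfy $\Sigma_j\cdot\Sigma_l=4\delta_{jl}$ and $\Sigma_j\cdot\bar\Sigma_l=0$. Rotations of the $(1,2)$ plane about any point are isometries, so the Weyl tensor has the form
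\begin{equation}
C=\tfrac12\RE(\Psi W),\qquad W=3\,\Sigma_3\otimes\Sigma_3-\sum_j\Sigma_j\otimes\Sigma_j .
\end{equation}
Here $\RE\Psi=C_{1212}=\frac13(K_{12}+K_{03}-K_{01}-K_{13})$ and $\operatorname{Im}\Psi=R_{1203}$, that is,
\begin{equation}
\Psi=\tfrac13\big[4\hat\omega^2-\hat m^2-\ddot\alpha+\ddot\beta-\dot\alpha(\dot\alpha-\dot\beta)\big]-2i\hat\omega(\dot\alpha-\dot\beta).
\label{Psi}
\end{equation}
Since $W\cdot W=96$ and $W\cdot\bar W=0$, two tensors of this form with coefficients $\Psi_1$ and $\Psi_2$ contract to $12\RE(\Psi_1\Psi_2)$.

From (\ref{conn}) we find
\begin{equation}
\nabla\Sigma_3=-i\zeta\,(\fr1\otimes\Sigma_1+\fr2\otimes\Sigma_2),\qquad \zeta=\hat\omega+i\dot\beta .
\end{equation}
By rotational symmetry $\Box\Sigma_3$ is a multiple of $\Sigma_3$. The identity $\Sigma_3\cdot\Box\Sigma_3=-\nabla\Sigma_3\cdot\nabla\Sigma_3=8\zeta^2$ then gives $\Box\Sigma_3=2\zeta^2\Sigma_3$, and hence $\Box(\Sigma_3\otimes\Sigma_3)=2\zeta^2W$. The tensor $\sum_j\Sigma_j\otimes\Sigma_j$ is parallel, and $\nabla_3W=0$. Thus, for any function $\psi(z)$,
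\begin{equation}
\Box(\psi W)=(\Box\psi+\mu\psi)\,W,\qquad \mu=6\zeta^2=6(\hat\omega+i\dot\beta)^2 .
\label{box}
\end{equation}
The eigenvalue $\mu$ is real for the ST-homogeneous metrics. For the warped metrics it takes every non-real value.

\subsection{Reduction of the field equations}

Let $g$ belong to either homogeneous family, with $k=0$ for the first. Homogeneity, the rotations and the isometry $(t,\theta)\mapsto(-t,-\theta)$ imply that $E^a{}_b$ is diagonal and constant in our frame, with $E^1{}_1=E^2{}_2$.

Consider variations of the form
\begin{equation}
\delta g=\varepsilon\times(\text{invariant tensor}),\qquad \varepsilon=e^{-4kz}.
\end{equation}
By covariance, $\Theta$ in (\ref{var}) is $\varepsilon$ times an invariant vector field. It is therefore a constant combination of $\varepsilon e^{-2kz}\partial_t$ and $\varepsilon\,\partial_z$. Both fields are divergence-free, because $\sqrt{-g}\propto e^{4kz}$. So at every point
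\begin{equation}
\delta(\sqrt{-g}\,L)=-\sqrt{-g}\,E^{ab}\delta g_{ab}.
\label{red}
\end{equation}
For $k=0$ this is the principle of symmetric criticality \cite{Palais,FT}. For $k\ne0$ the weight $\varepsilon$ is needed to remove the boundary term. Note also that $\Box\varepsilon=0$.

\section{G\"odel-type metrics within non-local gravity}
\label{sec:sol}

We start with the ST-homogeneous metrics and arbitrary form factors. Put
\begin{equation}
x=6\omega^2,\qquad \sigma=4\omega^2-m^2,\qquad \varphi=1+2aR,
\end{equation}
so that $R=2\sigma-x$, $\Psi=\sigma/3$ and $\mu=x$. The Ricci tensor is $\frac13R\gamma+\sigma N$, where $\gamma=g-dz^2$ is parallel and $N=\fr0\otimes\fr0+\frac13\gamma$. One has $N\cdot\gamma=0$ and $N\cdot N=\frac23$, and (\ref{conn}) gives $\Box N=xN$. Together with (\ref{box}), this yields
\begin{equation}
L=R-2\Lambda+aR^2+\sigma^2f(x).
\label{Lred}
\end{equation}
Applying (\ref{red}) to constant changes of $\alpha$, of $\beta$ and of the scale of $z$, we obtain
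\begin{equation}
2E_{33}=-L,\qquad 2(E_{00}+E_{33})=\omega\partial_\omega L,\qquad 2(E_{11}-E_{33})=XL,
\label{eom}
\end{equation}
where $X=\omega\partial_\omega+m^2\partial_{m^2}$ and
\begin{equation}
\omega\partial_\omega L=4\omega^2(\varphi+4\sigma f+3\sigma^2f'),\qquad \partial_{m^2}L=-2(\varphi+\sigma f).
\label{dL}
\end{equation}
These are the equations that Zhao and Modesto \cite{ZM} derived by direct substitution. We now solve them.

\subsection{Acausal dust solutions}

For comoving dust of density $\rho$, Eqs.~(\ref{eom}) become
\begin{equation}
L=0,\qquad XL=0,\qquad \kappa^2\rho=-\tfrac12m^2\partial_{m^2}L=m^2(\varphi+\sigma f).
\label{dust}
\end{equation}

\begin{theorem}\label{th:dust}
(i) For arbitrary form factors and every sufficiently small $\Lambda<0$, there is an ST-homogeneous dust solution with $\rho>0$ and $0<m^2<4\omega^2$.

(ii) Suppose that $A>0$ on the positive axis, as in any ghost-free theory, and that $a\geq0$. Then for every $\Lambda<0$ with $1+8a\Lambda>0$ there is such a solution with $\rho\geq0$. If $a=0$, this covers all $\Lambda<0$, and $\rho>0$.
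\end{theorem}

\pf Write $m^2=j\omega^2$.

(i) The function $XL/\omega^2=4-2j+O(\omega^2)$ is analytic in $(j,\omega^2)$. By the implicit function theorem it vanishes on a curve $j=2+O(\omega^2)$. Along this curve, (\ref{dust}) gives $\Lambda=-\omega^2+O(\omega^4)$ and $\kappa^2\rho=2\omega^2+O(\omega^4)$. Every small $\Lambda<0$ is therefore attained.

(ii) We minimize $J=m^2/\omega$ on the set
\[
\mathcal K=\{\omega>0,\ 0\le m^2\le4\omega^2,\ L\le0\}.
\]
Note that $XJ=0$. On the edge $m^2=4\omega^2$ we have $L=ax^2-x-2\Lambda$. This has a smallest positive zero $x_0$, at which $\varphi=\sqrt{1+8a\Lambda}>0$. In particular $\mathcal K$ is not empty.

Since $A>0$, we have $f>-1/(9\omega^2)$. With $a\ge0$ this gives
\[
L+2\Lambda\ \ge\ \tfrac19\,\omega^2(2-10j-j^2).
\]
Hence $j>1/6$ on $\mathcal K$, and so $J>\omega/6$. Also $L\to-2\Lambda>0$ as $\omega\to0$ with $0\le j\le4$. The sublevel sets of $J$ in $\mathcal K$ are therefore compact, and the minimum is attained at a point with $m^2>0$.

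On the edge, the only candidate is $x=x_0$. There $XL=-4\omega^2\varphi<0$, and the flow of $X$ enters the region $j<4$, $L<0$ without changing $J$. From that region $J$ can be lowered by decreasing $m^2$. So the minimizer has $0<j<4$.

The same argument shows that $L=0$ and $XL=0$ at the minimizer. Moreover $\partial_{m^2}L\le0$ there, since otherwise $m^2$ could be decreased within $\mathcal K$. Thus (\ref{dust}) holds with $\rho\ge0$. If $a=0$, then $\varphi+\sigma f>1-\frac49>0$. \eop

The range in (ii) is sharp, apart from its endpoint. If $a>0$ and $A\geq1$ on the positive axis, then $L\ge-(1+8a\Lambda)/(4a)$, so no dust solution exists when $1+8a\Lambda<0$.

\subsection{ST-homogeneous vacuum solutions}
\label{sec:vac}

\begin{theorem}\label{th:vac}
Let $\Lambda=0$. An ST-homogeneous metric with $\omega\ne0$ is a vacuum solution if and only if one of the following holds:

(a) $m^2=0$, and $x=6\omega^2$ is a multiple zero of $8A(x)+1+3ax$;

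(b) $x$ is a multiple zero of $2(1-ax)A(x)+1+2ax$, with $2ax\neq1$ and
\begin{equation}
\frac{m^2}{\omega^2}=1+\frac{3}{2ax-1}.
\label{ratio}
\end{equation}
In a ghost-free theory every such solution satisfies $-\omega^2/2<m^2<4\omega^2$ and so has CTCs. There is no such solution in a ghost-free theory with $a=0$.
\end{theorem}

\pf For $m^2=0$, Eqs.~(\ref{eom}) read $L=\partial_\omega L=0$, with $L=x(8A+1+3ax)/27$. This is (a).

For $m^2\ne0$ they state that $L$ and its gradient vanish. In the variables $(x,\sigma)$, the gradient conditions are
\[
\varphi+\sigma f=0,\qquad \varphi=\sigma^2f'.
\]
The first turns (\ref{Lred}) into $L=(R-x\varphi)/2$. Then $L=0$ gives
\[
\varphi=\frac1{1-2ax},\qquad \sigma=\frac{x(1-ax)}{1-2ax},
\]
which is (\ref{ratio}). Since $\varphi\neq0$, also $\sigma\ne0$. The gradient conditions now say that $f$ and $-1/[x(1-ax)]$ have the same value and the same derivative at $x$. This is the multiple zero in (b), because
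\[
2(1-ax)A+1+2ax=3\,[1+x(1-ax)f].
\]
Each step can be reversed, so (b) is also sufficient.

In a ghost-free theory $A(x)>0$. Case (a) then requires $a<0$. Case (b) requires $ax>1$ or $ax<-1/2$, and (\ref{ratio}) gives the stated range. \eop

Every ratio $m^2/\omega^2$ in $(-1/2,4)$ other than $1$ occurs in some ghost-free theory. Indeed, (\ref{ratio}) fixes $ax$, and (b) then prescribes $A(x)>0$ and $A'(x)$. These values can be met by a quadratic polynomial $h$, with $B=e^{-6a\Box}$. For example, G\"odel's own metric is a vacuum solution when $ax=2$, $A(x)=5/2$ and $xA'(x)=-3$.

The solutions of \cite{ZMB} are case (a) with $a=0$. In the notation of that paper $A=1+(e^{H_2}-1)/\lambda$, and their condition $e^{H_2}=1-9\lambda/8$ reads $A(x)=-1/8$. Since $A(0)=1$, the function $A$ vanishes somewhere in $(0,x)$. Those theories therefore have an additional spin-2 pole.

\subsection{Acausal vacuum solutions without tuning}

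The multiple zeros in Theorem~\ref{th:vac} reflect the fact that there is one more equation than there are unknowns. For the warped metrics the Bianchi identity removes the extra equation.

\begin{theorem}\label{th:main}
Consider the theory (\ref{action}) in the Weyl basis (\ref{weyl}), where $h$ is any non-constant entire function, real on the real axis, with $h(0)=0$. Let $F_1$ and $\Lambda$ be arbitrary. Then infinitely many pairwise non-isometric metrics (\ref{warped}), with $\omega k\neq0$, solve the vacuum field equations. Each is homogeneous and has a CTC through every point.
\end{theorem}

The proof rests on the following lemma, which is proved in the Appendix. Let $\chi_0=\arccos(5/6)$. Let $\Gamma$ be the union of the four closed rays $\arg\mu=0,\pi,\pm\chi_0$, and let $d(\mu)$ be the distance from $\mu$ to $\Gamma$. The sign $\lesssim$ denotes an inequality up to a constant factor. In the lemma and its application, $\nabla$ is the gradient in the $\mu$ plane.

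\begin{lemma}\label{lem}
Let $A=e^h$, with $h$ non-constant, entire and real on the real axis. On $\Omega=\{|\mu|>r_0\}\setminus\Gamma$, let $U$ be a nowhere vanishing complex $C^1$ function and let $V$ be a continuous complex function, such that
\begin{equation}
d\,|\nabla U|\lesssim|U|,\qquad d\,|V|\lesssim|A| .
\label{hyp}
\end{equation}
Then the equation $A'=U+V$ has solutions in $\Omega$ of arbitrarily large modulus.
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{th:main}.} Write
\[
\mu=6(\omega+ik)^2=6se^{i\chi},\qquad s=\omega^2+k^2,\qquad c=\cos\chi .
\]
The condition $\omega k\neq0$ means $\sin\chi\neq0$. From (\ref{R}) and (\ref{Psi}),
\begin{equation}
R=2\omega^2-22k^2=2s(6c-5),\qquad
\Psi=\tfrac23(2\omega^2-k^2)-2i\omega k=s\big(e^{-i\chi}+\tfrac13\big).
\label{back}
\end{equation}

\textit{Step 1: the field equations.} The Bianchi identity $\nabla_aE^a{}_3=0$ reads
\[
2k\,(2E^3{}_3-E^0{}_0-E^1{}_1)=0 .
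\]
Hence $E_{ab}=0$ if and only if $E^a{}_a=0$ and $E^0{}_0=E^1{}_1$. We obtain these two conditions from two variations in (\ref{red}).

Both variations preserve the form (\ref{gen}), with $z$ redefined as proper distance. Both change $R$, $\Psi$ and $\mu$ by constant multiples of $\varepsilon$. The scalar operator $\Box$ annihilates $\varepsilon$, and it annihilates constants in every metric. So, to first order in the variation, $\Box R=0$, and (\ref{box}) gives $\Box^nC=\frac12\RE(\mu^n\Psi W)$. We may therefore vary the function
\begin{equation}
L=R-2\Lambda+aR^2+12\RE\big[\Psi^2F_3(\mu)\big].
\end{equation}

The first variation is conformal, $\delta g=2\varepsilon g$, and it gives the trace $E^a{}_a$. Here $\delta\sqrt{-g}=4\varepsilon\sqrt{-g}$, $\delta R=-2\varepsilon R$ and $\delta\Psi=-2\varepsilon\Psi$. Also $\delta\hat\omega=-\varepsilon\omega$ and $\delta\dot\beta=\dot\varepsilon-k\varepsilon=-5k\varepsilon$, so that
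\[
\delta\mu=-2\varepsilon\mu\Big(1+\frac{4ik}{\omega+ik}\Big)=-2\varepsilon\mu\,(3-2e^{-i\chi}).
\]

The second variation is $\delta\alpha=2\varepsilon$, $\delta\beta=-\varepsilon$, and it gives $E^0{}_0-E^1{}_1$. It leaves $\sqrt{-g}$ unchanged and has $\delta\hat\omega=4\varepsilon\omega$. Using $\dot\varepsilon=-4k\varepsilon$ in (\ref{R}), (\ref{Psi}) and (\ref{box}), we find
\[
\delta R=16\varepsilon s,\qquad \delta\Psi=8\varepsilon\bar\Psi,\qquad \delta\mu=8\varepsilon\mu .
\]

The full vacuum equations are thus equivalent to
\begin{align}
R-4\Lambda-12\RE\big[(3-2e^{-i\chi})\Psi^2\mu F_3'(\mu)\big]&=0,\label{I}\\
s(1+2aR)+6\RE\big[2|\Psi|^2F_3(\mu)+\Psi^2\mu F_3'(\mu)\big]&=0.\label{II}
\end{align}
As checks, a constant $F_3$ drops out of (\ref{I}), as the conformal invariance of the Weyl-squared action requires. At $k=0$, Eq.~(\ref{II}) becomes $\partial_\omega L=0$ with (\ref{dL}) at $m^2=0$.

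\textit{Step 2: solving for $A'$.} Substitute $F_3=(A-1)/(2\mu)$ and $\mu F_3'=A'/2-F_3$, and put $Z=6\Psi^2A'(\mu)$. Equations (\ref{I}) and (\ref{II}) become
\begin{equation}
\RE\big[(3-2e^{-i\chi})Z\big]=t_1+q_1,\qquad \RE Z=t_2+q_2 .
\label{lin}
\end{equation}
The terms containing $A$ are
\begin{equation}
q_1=6\RE\big[(3-2e^{-i\chi})\Psi^2A/\mu\big],\qquad q_2=-6\RE\big[(2|\Psi|^2-\Psi^2)A/\mu\big].
\end{equation}
Using (\ref{back}), the remaining terms are
\begin{align}
t_1&=R-4\Lambda-6\RE\big[(3-2e^{-i\chi})\Psi^2/\mu\big]=s\,p_1(c)-4\Lambda,\nonumber\\
t_2&=-2s(1+2aR)+6\RE\big[(2|\Psi|^2-\Psi^2)/\mu\big]=-s\,[p_2(c)+v],
\end{align}
where $v=8as(6c-5)$ and
\begin{equation}
9p_1=144c^4-60c^3-176c^2+150c-56,\qquad 9p_2=36c^3-46c+12 .
\end{equation}
For $\sin\chi\neq0$, the two real equations (\ref{lin}) are equivalent to the single complex equation $A'=U+V$, with
\begin{equation}
U=\frac{i\tau}{12\Psi^2\sin\chi},\qquad
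V=\frac{i\,[(3-2e^{i\chi})q_2-q_1]}{12\Psi^2\sin\chi},\qquad
\tau=(3-2e^{i\chi})t_2-t_1 .
\label{UV}
\end{equation}

\textit{Step 3: the hypotheses of the lemma.} We have $\frac23s\le|\Psi|\le\frac43s$ and $d\le|\mu\sin\chi|$. Hence $d|V|\lesssim|A|$.

We claim that, for large $s$,
\begin{equation}
|\tau|\gtrsim s\,(1+|v|).
\label{low}
\end{equation}
Write $\tau=4\Lambda-sG$, with $G=(3-2e^{i\chi})(p_2+v)+p_1$. Since $|3-2e^{i\chi}|\geq1$, the bound is clear when $|v|$ is large. If it failed, there would be a sequence with $s\to\infty$, $v$ bounded and $G\to0$. A limit point $(\chi,v)$ would satisfy $G=0$. When $\sin\chi\ne0$, this means $p_2+v=0$ and $p_1=0$. There are two cases.
\begin{itemize}
\item If $a\neq0$, the boundedness of $v$ forces $c=5/6$. But $p_1(5/6)=-37/18\neq0$.
\item If $a=0$, then $v=0$. At $\chi=0$ and $\chi=\pi$ one finds $G=4/9$ and $G=-68/9$. Elsewhere $p_1$ and $p_2$ would have a common zero in $(-1,1)$. This is impossible, because
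\[
27p_1-9(12c-5)\,p_2=4(6c^2+19c-27)<0\qquad\text{for }|c|\le1 .
\]
\end{itemize}
This proves (\ref{low}). In particular $U\ne0$ for large $|\mu|$.

Next, $|\nabla\tau|\lesssim1+|a|s$. Since $\Gamma$ contains the rays on which $6c=5$, we have $d\lesssim s|6c-5|\lesssim s$. Therefore
\[
d\,|\nabla\tau|\lesssim s(1+|v|)\lesssim|\tau| .
\]
The logarithmic gradients of $\Psi$ and $\sin\chi$ are also $\lesssim1/d$. So (\ref{hyp}) holds.

Lemma~\ref{lem} now gives non-real solutions $\mu_n$ with $|\mu_n|\to\infty$. Each determines a metric (\ref{warped}) with $\omega k\neq0$. The quantity $|\Psi|\ge|\mu_n|/9$ is a curvature invariant and is unbounded along the sequence, so infinitely many of these metrics are pairwise non-isometric. \eop

These metrics are not Einstein spaces, since $R^1{}_1-R^3{}_3=2s$. They are produced by the non-locality: for $h=0$, Eqs.~(\ref{I}) and (\ref{II}) have no solution unless $1+8a\Lambda=0$.

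As an example, take $A=B=e^{-\Box/M^2}$, for which $a=1/(6M^2)$. As $\mu$ goes to infinity within a bounded distance of the positive imaginary axis, (\ref{UV}) gives
\[
U=-\frac{17+6i}{10M^2}+O(1/|\mu|),\qquad V=O(1/|\mu|).
\]
The zeros of the limiting equation are simple, so they persist. For every large integer $n$ there is thus a solution with
\begin{equation}
\frac{6(\omega+ik)^2}{M^2}=2\pi i\,n-\log\frac{17+6i}{10}+O(1/n),
\end{equation}
whatever the value of $\Lambda$.

\section{Summary and conclusions}
\label{sec:con}

We have shown that neither the absence of ghosts nor super-renormalizability protects chronology in the theory (\ref{action}). Acausal G\"odel-type dust solutions exist for all form factors. In a ghost-free theory without cosmological constant, every rotating ST-homogeneous vacuum solution is acausal, although such solutions need tuning. In the Weyl basis the tuning can be dispensed with: every non-trivial ghost-free form factor admits infinitely many simply connected, homogeneous, acausal vacua.

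Theorem~\ref{th:main} assumes $F_2=0$, and it does not include terms of cubic or higher order in the curvature. In the opposite case $F_3=0$, with $\Lambda=0$, all Ricci-flat metrics are solutions \cite{LMR}, so acausal vacua are inherited from GR. We have not treated the warped metrics when $F_2$ and $F_3$ are both present.

The curvature of the new solutions is unbounded along the sequence, so they are not effects of a low-energy expansion. Like Lifshitz space-times, they are geodesically incomplete: timelike geodesics on the axis reach $kz=-\infty$ in finite proper time. We have not studied their stability, or whether CTCs can form from regular initial data.

\appendix

\section{Proof of the lemma}

Miranda's theorem \cite{Miranda} states that the holomorphic functions with $Y\ne0$ and $Y'\neq1$ form a normal family. Step 1 below adapts its well-known rescaling proof to our non-holomorphic equation. We use the following form of the Zalcman--Pang lemma; see \cite{Zalcman,Bergweiler} for the statement and its history.

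\begin{quote}
If a family of zero-free holomorphic functions on the unit disc is not normal, then there are members $Y_n$, points $w_n$ in a compact subset of the disc, and numbers $\rho_n\to0^+$, such that $\rho_n^{-1}Y_n(w_n+\rho_n\xi)$ converges locally uniformly on $\mathbb{C}$ to a non-constant entire function of order at most two.
\end{quote}

Suppose that $A'=U+V$ has no solution in $\Omega$ with $|\mu|>r_1$, where $r_1>\max(r_0,1)$. For $b\in\Omega$ with $|b|>2r_1$, and for $|w|<1$, put $\mu=b+d(b)w/2$ and
\begin{equation}
Y_b(w)=\frac{2A(\mu)}{d(b)\,U(b)},\qquad U_b(w)=\frac{U(\mu)}{U(b)},\qquad V_b(w)=\frac{V(\mu)}{U(b)} .
\end{equation}
On this disc $|\mu|>r_1$ and $d(\mu)\geq d(b)/2$. By (\ref{hyp}), uniformly in $b$,
\begin{equation}
U_b(0)=1,\qquad |\nabla\log U_b|\lesssim1,\qquad |V_b|\lesssim|Y_b| .
\label{unif}
\end{equation}
By assumption, $Y_b'-U_b-V_b$ has no zeros.

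\textit{Step 1: the family $\{Y_b\}$ is normal.} Otherwise, let $y_n(\xi)=\rho_n^{-1}Y_n(w_n+\rho_n\xi)\to y(\xi)$ as in the Zalcman--Pang lemma. By Hurwitz's theorem $y$ has no zeros, so $y=e^P$ with $P$ a non-constant polynomial. The function $y'=P'e^P$ is transcendental and has finitely many zeros. By Picard's theorem it takes every non-zero value.

By (\ref{unif}), along a subsequence $U_n(w_n+\rho_n\xi)$ converges locally uniformly to a constant $t\neq0$. Also $|V_n(w_n+\rho_n\xi)|\lesssim\rho_n|y_n(\xi)|\to0$. Therefore
\[
(Y_n'-U_n-V_n)(w_n+\rho_n\xi)\ \longrightarrow\ y'(\xi)-t
\]
locally uniformly. The limit has a positive winding number on a small circle around one of its zeros. For large $n$ the continuous function on the left has the same winding number, so it vanishes inside the circle. This is a contradiction.

\textit{Step 2: a gradient bound.} A normal family is equicontinuous at $w=0$ in the spherical metric. So there is $\eta>0$ such that, for each $b$, one of the two harmonic functions $1\pm\log|Y_b|$ is positive on $|w|<\eta$. By Harnack's inequality, its gradient at the origin is at most $2/\eta$ times its value there. This gives, in $\Omega\cap\{|\mu|>2r_1\}$,
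\begin{equation}
d\,|h'|\lesssim1+|u|,\qquad u=\RE h-\log\big(\tfrac12d\,|U|\big).
\label{grad}
\end{equation}

\textit{Step 3: $h$ is a polynomial.} The function $d$ is 1-Lipschitz. By (\ref{hyp}) and (\ref{grad}), $\log(1+|u|)$ therefore changes along any path by at most a constant times $\int|{\rm d}\mu|/d$.

In each of the four sectors of $\Omega$, join a fixed point of the bisector to $\mu$, first along the bisector and then along a circular arc. The integral is $\lesssim1+\log|\mu|+\log(|\mu|/d)$. Returning to (\ref{grad}), we find an integer $\ell$ such that
\[
|h'(\mu)|\lesssim|\mu|^\ell\,(|\mu|/d)^\ell\qquad\text{for large }|\mu| .
\]
Let $\chi_j$ be the angles of the four rays. For large $r$, the entire function
\[
h'(\mu)\prod_j\big(1-\mu e^{-i\chi_j}/r\big)^\ell
\]
is then $\lesssim r^\ell$ in modulus on $|\mu|=r$, because the factor belonging to the nearest ray is $\lesssim(d/r)^\ell$. By the maximum principle, $|h'|\lesssim r^\ell$ on $|\mu|\le r/2$. Cauchy's estimates show that $h$ is a polynomial.

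\textit{Step 4: contradiction.} Let $n\geq1$ be the degree of $h$. The ray $\arg\mu=\pi/(2n)$ is not in $\Gamma$, since $\pi/6<\chi_0<\pi/4$. On a narrow closed sector around it, $d$ is comparable to $|\mu|$, and (\ref{hyp}) gives $\log(d|U|)=O(\log|\mu|)$.

The leading coefficient of $h$ is real. So on the two edges of this sector $\RE h$ has opposite signs and size comparable to $|\mu|^n$. Hence $u$ vanishes somewhere on every large arc of the sector. At those points (\ref{grad}) says that $d|h'|$ is bounded, whereas it is comparable to $|\mu|^n$. This contradiction proves the lemma. \eop

\end{document}
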